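# Simple modules of the cubic Hecke algebra on four strands: a proof by traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martirosyan and Wenzl determined when the cubic Hecke algebra of the braid group $B_4$ is semisimple, described its blocks, and classified its simple modules with diagonalizable generators. We give a short proof of these results that can be checked by hand. A three-term double coset decomposition shows that characters are determined by a few explicit braids, and the traces of these braids follow mostly from determinants. No matrix entry of a generic representation is used.

## 1. Introduction

Let $F$ be a field of characteristic $0$ containing a primitive cube root of unity $\theta$. For $a,b,c\in F^\times$ put
$$A=FB_4\big/\big((\sigma_1-a)(\sigma_1-b)(\sigma_1-c)\big).$$
This is the Hecke algebra of the complex reflection group $G_{25}$.

### 1.1 Previous results and what is new

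For generic parameters, the representations of $A$ are known from Broué–Malle [BM], Malle–Michel [MM], Marin [M1] and Marin–Wagner [MWa].

Martirosyan and Wenzl [MW, Theorems A, B, C] treated special parameters. To my knowledge theirs is the only proof of the classification. It uses:

- symbolic computation with explicit matrices of sizes 6, 8 and 9;
- the representation theory of Iwahori–Hecke and BMW algebras;
- path bases and a generalized Jucys–Murphy formula;
- a separate analysis of pairs of prime ideals.

The semisimplicity criterion also follows from Malle's Schur elements [Mal] and the recent computer-assisted proof of the symmetrizing trace conjecture [CCPP].

**What is new here is the proof.** It starts from the same generic theory as [MW] and needs none of the other tools just listed. Its main step is the trace criterion of Section 2. This gives nine character identities, which produce both the exceptional modules and the isomorphisms between them. We also obtain the blocks for all distinct $a,b,c$, and correct an inaccuracy in the wording of [MW, Theorem B].

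The weights and the sequences of modules in Table 2 are taken from [MW]. Lemma 1 is related to Marin's decomposition of $A$ over $\langle\sigma_1,\sigma_3\rangle$ in [M1]; adjoining the half twist is what makes it short. Computing with determinants and roots of central braids is a classical device, see [BMi, TW].

### 1.2 Notation and the generic theory

Put $e=abc$ and $p=a+b+c$. Write
$$x=\sigma_1,\quad s=\sigma_2,\quad y=\sigma_3,\quad t=xy,\quad \delta=ts,\quad \gamma=x\delta,\quad J=sx^2s.$$
We write $\sim$ for conjugacy and use the following standard facts.

- The half twist $\Delta=tsts=stst$ commutes with $s$, and conjugation by $\Delta$ exchanges $x$ and $y$.
- The element $z=\Delta^2=\delta^4=\gamma^3$ is central.
- The element $C=x^2J=(xs)^3$ is central in $B_3=\langle x,s\rangle$. In particular $J$ commutes with $x$. Moreover $z=C\,yJy$.

Suppose $a,b,c$ are distinct. The *weights* of a module are the joint eigenvalues of $(x,y)$. We call a weight $(a,a)$ a *loop* $aa$. We call a pair of weights $(a,b),(b,a)$, which $\Delta$ exchanges, an *edge* $ab$.

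Each row of a table stands for all its images under permutations of $a,b,c$ and under $\theta\mapsto\theta^2$.

**Generic theory** ([M1], [BM], [MM], [MWa, §4.4]; summarized in [M2, §2.1]). *Let $a,b,c$ be indeterminates and $R=\mathbb Q(\theta)[a^{\pm1},b^{\pm1},c^{\pm1}]$. Over $R$ the algebra is free of rank $648$. Over $\mathbb K=\operatorname{Frac}R$ it is split semisimple. Its 24 simple modules have matrix models over $R$, with the dimensions and restrictions in Table 1. On $S_a$, $T_{ab}=T_{ba}$ and $Y$ one has $x=y$.*

**Table 1.**

| module | dim | restriction to $B_3$ | loops | edges | $z$ |
|---|---|---|---|---|---|
| $S_a$ | 1 | $S_a$ | $aa$ | | $a^{12}$ |
| $T_{ab}$ | 2 | $T_{ab}$ | $aa,bb$ | | $a^6b^6$ |
| $Y$ | 3 | $Y$ | $aa,bb,cc$ | | $e^4$ |
| $U_{ab}$ | 3 | $S_a+T_{ab}$ | $aa$ | $ab$ | $a^8b^4$ |
| $V_{abc}$ | 6 | $S_a+T_{ab}+Y$ | $aa,bb$ | $ab,ac$ | $a^6b^4c^2$ |
| $W_a$ | 8 | $S_a+T_{ab}+T_{ac}+Y$ | $aa,aa$ | $ab,ac,bc$ | $a^6b^3c^3$ |
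| $X_\theta$ | 9 | $T_{ab}+T_{ac}+T_{bc}+Y$ | $aa,bb,cc$ | $ab,ac,bc$ | $\theta e^4$ |

The last three columns are derived in §3.1.

Fix any models over $R$. Their specializations to $F$ are the *standard modules*, called regular modules in [MW]. Sums and differences of modules are taken in the Grothendieck group. The *transpose* of a module is obtained by transposing the matrices of $x,s,y$.

### 1.3 The theorem

Call the sequences in Table 2 *chains*, and identify a chain with its reverse. A chain is *active* if its equation holds. Let *linked* denote the equivalence relation on standard modules generated by lying in a common active chain.

**Table 2.**

| | equation | chain $M_1,\dots,M_r$ | loops and edges of $E$ |
|---|---|---|---|
| 1 | $a=-\theta b$ | $S_a,\ T_{ab},\ S_b$ | |
| 2 | $a^2=-bc$ | $S_a,\ Y,\ T_{bc}$ | |
| 3 | $b^2=-ac$ | $U_{ac},\ V_{abc},\ U_{ba}$ | |
| 4 | $a=-\theta b$ | $U_{ac},\ X_\theta,\ V_{bca}$ | |
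| 5 | $a^2=-b^2$ | $S_a,\ U_{ab},\ U_{ba},\ S_b$ | $ab$ |
| 6 | $a=-c$ | $U_{ab},\ V_{abc},\ V_{cba},\ U_{cb}$ | $bb,ac$ |
| 7 | $b=-c$ | $T_{ab},\ V_{abc},\ V_{acb},\ T_{ac}$ | $ab,ac$ |
| 8 | $a^3=b^2c$ | $S_a,\ V_{abc},\ W_b,\ U_{bc}$ | $bb,ab,ac$ |
| 9 | $a^2=\theta bc$ | $S_a,\ W_a,\ X_\theta,\ T_{bc}$ | $aa,ab,ac,bc$ |

**Theorem.**

**(A)** *The algebra $A$ is semisimple if and only if $a,b,c$ are distinct and no chain is active. For distinct $a,b,c$, a standard module is reducible if and only if it is an interior term of an active chain, and it is then not semisimple.*

**(B)** *For distinct $a,b,c$, two standard modules lie in the same block if and only if they are linked.*

*Suppose in particular that $F=\operatorname{Frac}(F_0[a,b,c]/\mathfrak p)$, where $F_0$ contains $\theta$ and $\sqrt{-1}$, and $\mathfrak p$ is generated by one of*
$$a+b,\quad a+\theta b,\quad a\pm\sqrt{-1}\,b,\quad a^2+bc,\quad a^2-\theta bc,\quad a^3-b^2c.$$
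*Then the blocks containing more than one standard module are the active chains, and they are distinguished from each other by the scalar $z$. After transposing some terms, each active chain, read in either direction, forms an exact sequence*
$$0\to M_1\to\dots\to M_r\to0$$
*in which every map $M_i\to M_{i+1}$ has simple image.*

**(C)** *Let $a,b,c$ be distinct. An active chain with three terms satisfies $M_2=M_1+M_3$. For an active chain with four terms there is a semisimple module $E$, with the weights in Table 2, such that*
$$M_2=M_1+E,\qquad M_3=E+M_4.$$
*The simple $A$-modules are exactly the simple standard modules and those modules $E$ that are simple. They are absolutely simple, and are determined by their weights and $z$.*

*Label each $E$ by its loops and edges. It is simple except in the following cases, up to symmetry:*
$$
a^3=b^2c:\qquad E(bb,ab,ac)=\begin{cases}E(ab)+E(bb,ac)&\text{if }a=-c,\\ S_b+E(ab,ac)&\text{if }b=-c,\\ U_{ba}+E(ac)&\text{if }b^2=-ac;\end{cases}\tag{1}
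$$
$$
a^2=\theta bc:\qquad E(aa,ab,ac,bc)=\begin{cases}U_{ac}+E(ab,bc)&\text{if }a=-\theta b,\\ E(ab)+E(aa,ac,bc)&\text{if }b=-\theta c.\end{cases}\tag{2}
$$

The modules $E$ have dimensions $2,3,4,5,7$ and form Table 3 of [MW]. Repeated substitution in (C) gives the composition factors of every standard module, in particular Table 4 of [MW]. Part (C) also covers diagonalizable generators with fewer than three eigenvalues, since one may add unused distinct parameters.

**Remark on (B).** Theorem B of [MW] describes the blocks as the classes of standard modules with equal $z$ modulo $\mathfrak p$. Read literally, this is false. For $\mathfrak p=(a+b)$, the modules $S_a,S_b,T_{ab},U_{ab},U_{ba}$ all have $z=a^{12}$. Up to rescaling they are the five irreducible representations of $\mathfrak S_4$, so they form no exact sequence.

One must first discard the modules that form a block by themselves, as the explicit lists in [MW, §§4.5–4.6] do. That is the statement in (B). The exponent vectors of $z$ along a chain lie in order on a line, so up to reversal our ordering is the alphabetical ordering of [MW].

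We assume $F$ algebraically closed until §6.3.

## 2. A trace criterion

Let $N\subset A$ be the subalgebra spanned by the elements $\Delta^kx^iy^j$ with $k\in\mathbb Z$ and $0\le i,j\le2$. Put $P=N+NsN$.

**Lemma 1.** $A=N+NsN+NJN$.

*Proof.* We have $sts=\Delta t^{-1}\in N$ and $s^{-1}=\Delta^{-1}tst\in P$. By the cubic relation, all powers of $s$ lie in $P$. Since $sxs^{-1}=x^{-1}sx$,
$$sx^iys=(sx^{i-1}s^{-1})(sts)=x^{-1}s^{i-1}x\,(sts)\in P,\qquad st^2s=(sts)s^{-2}(sts)\in P.$$
Using also conjugation by $\Delta$, we get
$$sx^iy^js\in P\qquad\text{for }0\le i,j\le2,\quad (i,j)\ne(2,0),(0,2).\tag{3}$$
The two excluded elements are $J$ and $\Delta J\Delta^{-1}$. Hence $PP\subset Q:=P+NJN$.

As $J$ commutes with $x$, (3) also gives
$$s\,\Delta^kx^iy^jJ=\Delta^k\,(sxy^js)\,(x^2sx^{i-1})\in PP\subset Q.$$
So $Q$ contains $1$ and is stable under left multiplication by $s$ and by $N$. Therefore $Q=A$. ∎

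**Lemma 2.** *Let $\chi$ be a linear combination of characters of $A$-modules, on all of which $z$ acts by the same scalar. Suppose that $\chi$ vanishes on $N$ and on $g^{\pm1}$ for*
$$g\in\{xs,\ x^2s,\ C,\ \delta,\ \gamma,\ \Delta s\}.$$
*Then $\chi=0$.*

*Proof.* By Lemma 1 and cyclicity of the trace, it suffices to treat $Ns$ and $NJ$. Powers of $z$ may be ignored.

For $0\le i,j\le 2$, the braid $x^iy^js$ is conjugate to one of
$$x,\quad xs,\quad x^2s,\quad \delta,\quad\gamma,\quad tst=z(\Delta s)^{-1}.$$
Moreover
$$x^iy^j\Delta^{-1}s=x^iy^jt^{-1}s^{-1}t^{-1}\sim(x^{2-i}y^{2-j}s)^{-1}.$$
So $\chi$ vanishes on $Ns$, and hence on $P$.

For $n\in N$ we have $\chi(nJ)=\chi(sns\,x^2)$. By (3), only four elements of $NJ$ remain to be treated. Two are $x^2J=C$ and $y^2J\sim yJy=zC^{-1}$. The other two are $\Delta x^2J$ and $\Delta y^2J$. They are conjugate by $x^{\pm1}$ to $\Delta xyJ$, which is covered by (3). ∎

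## 3. The traces of the standard modules

### 3.1 Weights and central scalars

Weight multiplicities are ranks of idempotents. The equation $z^{\dim M}=(\det x)^{12}$ determines $z$ on $M$ up to a root of unity. So the last three columns of Table 1 can be checked at $(a,b,c)=(1,\theta,\theta^2)$. There, by Tits' deformation theorem [GP, §7.4], the standard modules are the irreducible representations of $G_{25}=3^{1+2}\rtimes SL_2(\mathbb F_3)$.

The modules $S,T,Y$ come from $SL_2(\mathbb F_3)$, where $x=y$ and $z=1$. The module $U_{ab}$ is the rescaled reduced Burau representation, whose row is classical. It is irreducible on $3^{1+2}$. Hence $U_{ac}\otimes T_{ab}$ and $U_{ab}\otimes Y$ are irreducible. They are $V_{abc}$ and $X_\theta$, which gives those two rows.

For $W_a$, let $G_{25}$ act on $\mathbb F_3^2$ by
$$x(u,v)=(u+v,v),\qquad s(u,v)=(u,v-u),\qquad y(u,v)=(u+v+1,v).$$
This action is doubly transitive, because $x,s$ generate $SL_2(\mathbb F_3)$ and $y$ moves the origin. The permutation module has weights $(\theta^{kv},\theta^{k(v+1)})$ for $k,v\in\mathbb F_3$. Its nontrivial summand is therefore $W_a$, with the stated weights.

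Finally, $\gamma(u,v)=(u+1,v-u)$ has order $3$ and no fixed point. So at this specialization $z=1$ and
$$\operatorname{tr}(\gamma^{\pm1}\mid W_a)=-1.\tag{4}$$

### 3.2 The trace table

For a standard module $M$, let $\zeta$ be the square root of $z$ given in Table 3. For $W_a$ either root may be used. Put $M^\pm=\ker(\Delta\mp\zeta)$. These spaces are stable under $s$ and $t$. An edge $ab$ contributes one line to each of them, on which $t$ acts by the product $ab$.

**Table 3.**

| $M$ | $\zeta$ | eigenvalues of $s$ on $M^-$ | $\operatorname{tr}\delta$ | $\operatorname{tr}\gamma$ | $\zeta^{-1}\operatorname{tr}(\Delta s)$ |
|---|---|---|---|---|---|
| $S_a$ | $a^6$ | none | $a^3$ | $a^4$ | $a$ |
| $T_{ab}$ | $-a^3b^3$ | none | $0$ | $-a^2b^2$ | $a+b$ |
| $Y$ | $e^2$ | none | $-e$ | $0$ | $p$ |
| $U_{ab}$ | $-a^4b^2$ | $a$ | $a^2b$ | $0$ | $b$ |
| $V_{abc}$ | $a^3b^2c$ | $a,b$ | $0$ | $0$ | $a+c$ |
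| $W_a$ | $\sqrt z$ | $a,a,b,c$ | $0$ | $-a^2bc$ | $0$ |
| $X_\theta$ | $-\theta^2e^2$ | $a,b,c$ | $-\theta e$ | $0$ | $p$ |

**Lemma 3.** *Let $a,b,c$ be distinct. Then Table 3 holds, and so do the following statements.*

1. *All loops of $M$ lie in $M^+$, except that $W_a$ has one loop in each of $W_a^\pm$.*
2. *The eigenvalues of $\delta$ are $e,-e,-e$ on $Y$, and $\theta e,-\theta e,-\theta e$ on $X_\theta^-$.*
3. *For $g=\delta,\gamma,\Delta s$, the formula for $\operatorname{tr}g^{-1}$ is obtained from that for $\operatorname{tr}g$ by inverting $a,b,c,\theta$.*

*Proof.* These statements specialize, so we work over $\mathbb K$, in which $-1$ is not a square. We use two facts. First, a positive braid of length $\ell$ has determinant $(\det x)^\ell$. Second:

$(*)$ If a matrix $g$ satisfies $g^m=\xi\in\mathbb K$, where $m\ge2$ and $\lambda^m-\xi$ is irreducible, then its characteristic polynomial is a power of $\lambda^m-\xi$. In particular $\operatorname{tr}g^{\pm1}=0$.

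For $W_a$, both $\lambda^2-z$ and $\lambda^4-z$ are irreducible. So $\operatorname{tr}\delta^{\pm1}=0$, and the Galois automorphism $\zeta\mapsto-\zeta$ exchanges $W_a^+$ and $W_a^-$. Hence each contains one loop, and $s$ has the same eigenvalues on both. The eigenvalues of $\gamma/(a^2bc)$ are cube roots of unity, hence constant. So (4) gives $\operatorname{tr}\gamma^{\pm1}$.

On every other module, $\Delta$ has the same eigenvalue on all loops:

- $S$ and $U$ have only one loop.
- On $T$ and $Y$, the element $\Delta=C$ acts centrally.
- On $V$, we have $\det\Delta=z^3$ and each edge contributes a factor $-z$. So the two loop eigenvalues, which are square roots of $z$, have product $z$.
- Permutations of the indeterminates fix the isomorphism class of $X_\theta$ and both square roots of $z$, and they permute the loops transitively.

Call this eigenvalue $\zeta$. It agrees with the table up to sign. We now take determinants.

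**$T$.** By $(*)$, $-\zeta=\det\delta=a^3b^3$. The operator $\gamma$ has cube $a^6b^6$ and determinant $a^4b^4$. It is not scalar, since $T$ is simple. So its eigenvalues are $\theta^{\pm1}a^2b^2$.

**$Y$.** Here $\zeta^3=\det\Delta=e^6$, so $\zeta=e^2$. The operator $\delta$ has square $e^2$ and determinant $e^3$, and is not scalar. This gives its eigenvalues.

**$U$.** On the line $U^-$ we have $-\zeta=(ab\,s)^2$. This forces $s=a$, $\zeta=-a^4b^2$ and $\delta=a^2b$ there.

**$V$.** On $V^-$, $(*)$ gives $\zeta=\det\delta=a^2bc\det s$. This forces $\det s=ab$ and $\zeta=a^3b^2c$.

**$X$.** On $X^-$ we have $(-\zeta)^3=(e^2\det s)^2$. This forces $\det s=e$ and $\zeta=-\theta^2e^2$. So on $X^-$ the operator $\delta$ has square $(\theta e)^2$ and determinant $e^3$. It is not the scalar $\theta e$, since $s=t^{-1}\delta$ would then have the eigenvalue $\theta a$. This gives its eigenvalues.

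The remaining contributions to $\operatorname{tr}\delta^{\pm1}$ and $\operatorname{tr}\gamma^{\pm1}$ vanish by $(*)$. Indeed $\zeta$ is a non-square for $T,U,V,X$, the element $-\zeta$ is a non-square for $V$, and $z$ is a non-cube for $Y,U,V,X$.

The last column equals $\operatorname{tr}x-2\operatorname{tr}(s\mid M^-)$. Statement 3 follows from the eigenvalues just found. ∎

On $S,T,Y$ we have $x^2s=\delta$, $C=\Delta=\zeta$, and $C(xs)^{-1}=x^2sx\sim\gamma$. Hence on these modules
$$\operatorname{tr}(xs)^{\mp1}=\zeta^{\mp1}\operatorname{tr}\gamma^{\pm1}.\tag{5}$$

## 4. The nine identities

In Sections 4 and 5, the parameters $a,b,c$ are distinct.

**Proposition 4.** *Every active chain satisfies $M_1-M_2+M_3-\dots=0$. For a chain with four terms, $E=M_2-M_1=M_3-M_4$ is the class of a module.*

*Proof.* Let $\chi$ be the alternating sum of the characters, and write $\zeta_i=\zeta(M_i)$. Table 3 gives the following values. The second column uses the equation of the chain, and $\pm$ marks a term $W$.

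| chain | $\zeta_i/\zeta_1$ | $\chi(\delta)$ | $\chi(\gamma)$ | $\chi(\Delta s)/\zeta_1$ |
|---|---|---|---|---|
| 1 | $+,+,+$ | $a^3+b^3$ | $a^4+a^2b^2+b^4$ | $a-(a+b)+b$ |
| 2 | $+,+,+$ | $a^3+abc$ | $a^4-b^2c^2$ | $a-p+(b+c)$ |
| 3 | $+,+,+$ | $a^2c+ab^2$ | $0$ | $c-(a+c)+a$ |
| 4 | $+,+,+$ | $a^2c+\theta abc$ | $0$ | $c-p+(a+b)$ |
| 5 | $+,+,-,-$ | $(a-b)(a^2+b^2)$ | $a^4-b^4$ | $a-b-a+b$ |
| 6 | $+,+,+,+$ | $b(a^2-c^2)$ | $0$ | $b-(a+c)+(a+c)-b$ |
| 7 | $+,+,-,-$ | $0$ | $a^2(c^2-b^2)$ | $(a+b)-(a+c)-(a+b)+(a+c)$ |
| 8 | $+,+,\pm,-$ | $a^3-b^2c$ | $a^4-ab^2c$ | $a-(a+c)+c$ |
| 9 | $+,\pm,-,-$ | $a^3-\theta abc$ | $a^4+a^2bc+b^2c^2$ | $a-p+(b+c)$ |

The second column shows that $z$ is constant along the chain. By Table 1 the edges cancel in the alternating sum. So do the loops, each counted with its eigenvalue of $\Delta$. Since edges contribute nothing to $\operatorname{tr}(\Delta x^iy^j)$, it follows that $\chi$ vanishes on $N$.

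The last three columns vanish by the equation of the chain. Each equation is invariant under inverting $a,b,c,\theta$. So $\chi$ also vanishes on $\delta^{-1}$, $\gamma^{-1}$ and $(\Delta s)^{-1}$.

To apply Lemma 2, it remains to treat $xs$, $x^2s$, $C$ and their inverses, all of which lie in $B_3$. For chains 1 and 2, use $x^2s=\delta$, $C=\Delta$ and (5). Thus $\chi=0$ for these two chains.

For chains 3 and 4, the restriction of $\chi$ to $B_3$ reduces by Table 1 to an instance of chain 2 or chain 1, respectively. For chains 5–9 the restriction cancels term by term.

So $\chi=0$ in every case. The identities follow because the characters of simple modules are linearly independent.

Finally, in a chain with four terms, $M_1$ and $M_4$ have no common composition factor. They have no common weight, except for the loop $aa$ in chain 7, and there the eigenvalues of $\Delta$ are opposite. Hence $M_1+M_3=M_2+M_4$ shows that $M_2-M_1$ is the class of a module. ∎

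## 5. There are no other composition factors

The loops and edges of a standard module $M$ are distributed among its composition factors $L$. The $\langle s,t\rangle$-modules $M^\pm$ have filtrations with quotients $L^\pm$. We use two observations.

**(I)** *If $L$ has no edge, then $L$ is a composition factor of a module $Z$ in the restriction column of $M$, with $\zeta(Z)$ equal to the eigenvalue of $\Delta$ on $L$.*

Indeed $x=y$ on $L$, so $L$ is simple over $B_3$ and $\Delta$ acts on it as $C$.

**(II)** *Suppose a group generated by $\delta$ and one other element acts reducibly in dimension 3, and $\delta$ is diagonalizable with eigenvalues $\eta,\eta,-\eta$. Then there is a one-dimensional composition factor on which $\delta=\eta$.*

Indeed $\delta$ cannot be scalar on a two-dimensional simple factor.

**Proposition 5.** *Let $M$ be a standard module. If $M$ is not an interior term of an active chain, it is simple. In general, each composition factor of $M$ is a standard module linked to $M$, or the module $E$ of an active chain whose terms are linked to $M$.*

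*Proof.* We proceed in the order $S,T,Y,U,V,X,W$. The case $S$ is trivial. Whenever Proposition 4 shows that the factors of $M$ occur in linked modules treated earlier, we are done.

**$T_{ab}$.** If it is reducible, it equals $S_a+S_b$. The traces of $\delta$ and $\gamma$ then give $a^3+b^3=0=a^4+a^2b^2+b^4$. So chain 1 is active.

**$Y$.** If it is reducible, (II) gives a factor, say $S_a$, with $a^3=-e$. So chain 2 is active.

**$U_{ab}$.** If it is reducible, its loop forms a factor $S_a$. Then $\zeta=a^6$, so chain 5 is active. The module $E(ab)$ is a single edge, hence simple.

**$V_{abc}$.** The equations $\zeta=\zeta(Z)$ for $Z=Y,\ T_{ab},\ S_a$ read
$$a=c,\qquad b=-c,\qquad a^3=b^2c.$$
By (I), the loop $bb$ lies in a factor with an edge unless $b=-c$. The same holds for the loop $aa$ unless $b=-c$ or $a^3=b^2c$.

Suppose the two edges lie in different factors. Then $V^-$ has a one-dimensional subquotient with $s=a$ and $t\in\{ab,ac\}$. The equation $(at)^2=-\zeta$ gives $a=-c$ or $b^2=-ac$. If $b^2=-ac$, chain 3 applies. If $a=-c$, then $V=U_{ab}+E(bb,ac)$, and $E(bb,ac)$ is simple because $b\ne-c$.

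Otherwise both edges lie in one factor $L$. By the statements about loops and Proposition 4:

- if $b=-c$, then $L=E(ab,ac)=V-T_{ab}$;
- if $b\ne-c$ and $a^3=b^2c$, then $L=E(bb,ab,ac)=V-S_a$;
- in the remaining case $L=V$.

**$X_\theta$.** Suppose $X^-$ is reducible under $\langle s,t\rangle$. By (II) it has a one-dimensional factor with $\delta=-\theta e$ and, say, $t=ac$. On this factor $s=-\theta b$, which must equal $a$ or $c$. So an instance of chain 4 applies.

Otherwise all edges lie in one factor $L$. Since $\zeta\ne\zeta(Y)$, (I) shows that any other factor comes from some $T_{bc}$ with $\zeta(T_{bc})=\zeta$. This equation reads $a^2=\theta bc$, that is, $a^3=\theta e$.

At most one of $a,b,c$ has cube $\theta e$. If two did, so would the third, since $a^3b^3c^3=e^3$. Then $a,b,c$ would be the three roots of $\lambda^3-\theta e$, whose product is $\theta e\ne e$.

Hence either $L=X$ or, after relabelling, chain 9 is active and $L=X-T_{bc}=E(aa,ab,ac,bc)$.

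**$W=W_a$.** If $W$ lies in an active chain, its factors occur in the two neighbouring terms, which have been treated. So assume
$$b^3\ne a^2c,\qquad c^3\ne a^2b,\qquad a^2\ne\theta^{\pm1}bc.\tag{6}$$
We show in three steps that $W$ is simple.

*Step 1: each $L^+$ has even dimension.* The eigenvalues of $t$ on $W^+$ are $\tau=a^2,ab,ac,bc$. For these values the equation $(a\tau)^4=z$ reads, respectively,
$$a^6=b^3c^3,\qquad c^3=a^2b,\qquad b^3=a^2c,\qquad a^2=bc.$$
By (6) it can hold only when $\tau=a^2=bc$. Choose $\zeta=-a^6$ if $a^2=bc$, and either root otherwise. Then $(a\tau)^2\ne\zeta$ for all four $\tau$.

Let $L$ be a composition factor and put $K=\ker(s-a\mid L^+)$. As $\delta^2=\zeta$ on $L^+$, the space $K\cap\delta K$ is stable under $\delta$. An eigenvector of $\delta$ in it would give $(a\tau)^2=\zeta$. So $K\cap\delta K=0$, and $\dim K\le\frac12\dim L^+$.

On $W^+$ the eigenvalues of $s$ are $a,a,b,c$. Summing over all factors shows that $\dim K=\frac12\dim L^+$ for every $L$.

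*Step 2: one factor contains all of $W^+$.* Let $L$ be the factor containing the loop of $W^+$, and suppose $\dim L^+=2$. Then $L$ has exactly one edge, and $s$ has eigenvalues $a$ and, say, $b$ on $L^+$. Since $x\sim s$, the number $b$ is an eigenvalue of $x$ on $L$. So the edge is $ab$ or $bc$, and
$$z=\det(\delta\mid L^+)^2=(a^3b\,\tau)^2\qquad\text{with }\tau\in\{ab,bc\}.$$
This gives $c^3=a^2b$ or $b=c$, both of which are excluded. Hence $\dim L^+=4$, and $L$ contains all three edges.

*Step 3: the last loop.* Suppose $L\ne W$. Then $W=L+S_a$, where $S_a$ is the loop of $W^-$. So $\zeta=-a^6$, and (6) gives $a^2=bc$, that is, $e=a^3$. We compute the trace of $(x+y)\delta$ on $L^-$ in two ways.

The projection onto $W^-$ is $\frac12(1-\zeta\Delta^{-1})$, and $\operatorname{tr}\delta^{\pm1}=0$ on $W$. So $\delta$ has trace $0$ on $W^-$ and trace $-e$ on $L^-$. Also $s$ has trace $p$ on $L^-$. The space $L^-$ involves only edges, and $x+y=p-et^{-1}$ on edges. Thus
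$$\operatorname{tr}\big((x+y)\delta\mid L^-\big)=\operatorname{tr}(p\delta-es\mid L^-)=-2ep.$$

On the other hand, $\Delta$ exchanges $x$ and $y$, and $x\delta^{-1}\sim(xs)^{-1}$. The same projection therefore gives
$$\operatorname{tr}\big((x+y)\delta\mid L^-\big)=\operatorname{tr}(\gamma\mid L)-\zeta\operatorname{tr}\big((xs)^{-1}\mid L\big).$$
By Table 3, $\operatorname{tr}(\gamma\mid L)=-a^2bc-a^4=-2ae$. The restriction of $L$ to $B_3$ is $T_{ab}+T_{ac}+Y$, so (5) gives
$$\operatorname{tr}\big((xs)^{-1}\mid L\big)=\frac1{ab}+\frac1{ac}=\frac{b+c}{e}.$$
As $\zeta=-e^2$, we obtain $-2ep=-2ae+e(b+c)$, that is, $b=-c$. But then $a^2b=b^2c=c^3$, contradicting (6). ∎

## 6. Proof of the theorem

### 6.1 Simple modules and blocks

We recall Brauer reciprocity. Deform the parameters to $a+u_1,\ b+u_2,\ c+u_3$ over $F[[u_1,u_2,u_3]]$. The deformed algebra is free, and over the fraction field it is split semisimple, with the generic modules as its simple modules.

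A primitive idempotent $f_L$ belonging to a simple $A$-module $L$ lifts to the deformation. The lift has rank $[M:L]$ on the generic module $M$. Comparing ranks gives
$$\dim f_LAf_{L'}=\sum_{M\text{ standard}}[M:L]\,[M:L'].$$
So every simple module occurs in a standard module, and the block relation on standard modules is generated by sharing a composition factor.

Let $a,b,c$ be distinct. Propositions 4 and 5 now give the identities and the list of simple modules in (C). By Tables 1 and 2, the weights and $z$ of a simple module identify the standard module, or the chain, from which it comes.

Proposition 5 therefore shows that standard modules with a common factor are linked. Conversely, consecutive terms of an active chain share a factor. This proves the first sentence of (B).

It remains to decide when $E$ is simple. The proof of Proposition 5 shows that it always is for chains 5, 6 and 7. For chain 7, note that $b=-c$ excludes both $a=-c$ and $b^2=-ac$.

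For chain 8, the same proof shows that $E=V_{abc}-S_a$ is simple unless $a=-c$, $b=-c$ or $b^2=-ac$. In these three cases the equation $a^3=b^2c$ gives, respectively,
$$a^2=-b^2,\qquad a=-\theta^{\pm1}b,\qquad a^2=-c^2.$$
Expand $V_{abc}$ by chain 6, 7 or 3, and subtract $S_a$ using chain 5, 1 or 5, respectively. This gives (1).

For chain 9, the module $E=X_\theta-T_{bc}$ is simple unless $X_\theta$ lies in an active instance of chain 4. Up to exchanging $b$ and $c$, there are three cases.

- If $a=-\theta b$, then $a=-c$ and $E=U_{ac}+(V_{bca}-T_{bc})$. Apply chain 7.
- If $b=-\theta c$, then $a^2=-b^2$, $c^3=a^2b$ and $T_{bc}=S_b+S_c$. So $E=(U_{ba}-S_b)+(V_{cab}-S_c)$. Apply chains 5 and 8.
- If $b=-\theta a$, then $b=c$, which is excluded.

This gives (2) and completes (C).

### 6.2 Semisimplicity

If two parameters coincide, $A$ has the non-semisimple quotient $F[\lambda]/((\lambda-a)(\lambda-b)(\lambda-c))$. So let them be distinct.

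If no chain is active, the 24 standard modules are simple and pairwise non-isomorphic. The squares of their dimensions add up to $648=\dim A$. Hence $A$ is semisimple.

Now let $M$ be an interior term of an active chain. By Table 2, an adjacent end term lacks one of the eigenvalues of $x$ on $M$; call it $a$. So $M$ has a composition factor $L$ on which $a$ is not an eigenvalue. Suppose $L$ were a direct summand of $M$.

Evaluate the matrices of $M$ at $(a(1+\varepsilon),b,c)$, where $\varepsilon^2=0$, in a basis adapted to this decomposition. The off-diagonal blocks are divisible by $\varepsilon$. So the diagonal block belonging to $L$ is a representation of the deformed algebra.

On this block $x-a(1+\varepsilon)$ is invertible. Hence $(x-b)(x-c)=0$ and $\det x\in F$. But $z$ acts by a nonzero constant times $(1+\varepsilon)^k$, where $k>0$ is the exponent of $a$ in the last column of Table 1. In characteristic $0$ this contradicts $\det z=(\det x)^{12}$.

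So $M$ is not semisimple, and (A) follows.

### 6.3 General fields and exact sequences

Now let $F$ be as in the introduction. The character of each simple module over $\overline F$ is an integer combination of standard characters, so it takes values in $F$ on $A$. Each simple module also occurs with multiplicity one in a standard module, since no edge, and no loop with a given eigenvalue of $\Delta$, is repeated there.

Hence every simple module has Schur index $1$ and is defined over $F$. All the statements proved so far therefore hold over $F$.

Finally let $F$ and $\mathfrak p$ be as in (B). A chain is active exactly when its equation lies in $\mathfrak p$. More than one chain is active only in the following cases.

| $\mathfrak p$ | active chains | values of $z$ |
|---|---|---|
| $a+b$ | $(U_{ac},V_{acb},V_{bca},U_{bc})$, $(T_{ac},V_{cab},V_{cba},T_{bc})$ | $a^8c^4,\ a^6c^6$ |
| $a+\theta b$ | $(S_a,T_{ab},S_b)$, $(U_{ac},X_\theta,V_{bca})$, $(U_{bc},X_{\theta^2},V_{acb})$ | $a^{12},\ a^8c^4,\ b^8c^4$ |
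| $a^2+bc$ | $(S_a,Y,T_{bc})$, $(U_{bc},V_{bac},U_{ab})$, $(U_{cb},V_{cab},U_{ac})$ | $a^{12},\ b^8c^4,\ b^4c^8$ |

In each row the values of $z$ are distinct modulo $\mathfrak p$. So the active chains are disjoint, and they are the blocks with more than one standard module.

By (A) their end terms are simple. By (C) their modules $E$ are simple, since none of the extra equations in (1) and (2) holds. Thus there are simple modules $L_1,\dots,L_{r-1}$ with
$$M_1=L_1,\qquad M_i=L_{i-1}+L_i\quad(1<i<r),\qquad M_r=L_{r-1}.$$

Transposition preserves weights and $z$, so it fixes every simple module. It also exchanges submodules and quotients. After transposing $M_i$ if necessary, we therefore have exact sequences
$$0\to L_{i-1}\to M_i\to L_i\to0\qquad(1<i<r).$$
Splicing them gives the exact sequence in (B). ∎
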